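\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\title{Split invariance principles from the Skorokhod embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkes, H\"ormann and Schauer [\textit{Ann. Probab.} \textbf{39} (2011)
2441--2473] approximated the partial sums of a weakly dependent stationary
sequence with $p>2$ moments by a sum of two Wiener processes, with an
almost sure error close to $n^{1/p}$. Their proof rests on Sakhanenko's
form of the Koml\'os--Major--Tusn\'ady theorem. We give a short proof,
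under the same hypotheses, that uses no coupling theorem of this kind. We
apply the Skorokhod embedding and follow its stopping times with a clock
that has two speeds. The average of the two corresponding standard
deviations gives the first Wiener process, and the switching between them
gives the second. The same argument yields the logarithmic form of the
theorem for exponentially decaying dependence. It also shows that the first
Wiener process can be evaluated exactly at $\sigma^2n$ when the asymptotic
variance $\sigma^2$ is positive.

\medskip\noindent
\textit{AMS subject classifications.} 60F17, 60G10, 60G40.

\noindent
\textit{Key words.} Stationary processes, strong invariance principle,
Skorokhod embedding, weak dependence.
\end{abstract}

\section{Introduction}\label{se:intro}

Let $S_n$ be the $n$th partial sum of an i.i.d.\ sequence with mean $0$,
variance $1$ and a finite moment of order $p>2$. By the theorems of
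Koml\'os, Major and Tusn\'ady \cite{kmt} and Major \cite{major}, a Wiener
process $W$ can be constructed so that
\[
S_n=W(n)+o(n^{1/p})\qquad\text{a.s.}
\]
The earlier method of Skorokhod and Strassen \cite{strassen} is much
easier. It writes $S_n=B(T_n)$ for a Wiener process $B$ and stopping times
$T_n$, and then replaces $T_n$ by $n$. But $T_n-n$ fluctuates on the scale
$n^{1/2}$, so the replacement costs at least $n^{1/4}$; see Kiefer
\cite{kiefer}. For dependent sequences, Wu \cite{wu} and Liu and Lin
\cite{liulin} obtained nearly optimal and optimal rates, respectively, in
the range $p\le4$.

Berkes, H\"ormann and Schauer \cite{bhs} went below $n^{1/4}$ by admitting
a second, smaller Wiener process, which may depend on the first. For
stationary sequences $\{Y_k\}$ they obtained \emph{split invariance
principles} of the form
\begin{equation}\label{eq:split}
\sum_{k=1}^nY_k=W_1(s_n^2)+W_2(t_n^2)+O\bigl(n^{(1+\eta)/p}\bigr)
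\qquad\text{a.s.},
\end{equation}
with deterministic $s_n^2\sim\sigma^2n$ and $t_n^2=o(n)$. They used the
following notion of dependence.

\begin{Definition}[\cite{bhs}]\label{d}
Let $p\ge1$ and $\delta(m)\to0$. A sequence $\{Y_k,k\in\mathbb Z\}$ is
\emph{weakly $\cM$-dependent in $L^p$ with rate function $\delta$} if there
is an array $\{Y_k^{(m)},k\in\mathbb Z,m\ge1\}$ in $L^p$ with two
properties:
\begin{itemize}
\item[(A)] $\|Y_k-Y_k^{(m)}\|_p\le\delta(m)$ for all $k$ and $m$.
\item[(B)] If integer intervals $I_1,\dots,I_u$ and positive integers
$m_1,\dots,m_u$ satisfy $\operatorname{dist}(I_i,I_j)>\max(m_i,m_j)$ for
$i\ne j$, then the $u$ vectors $\{Y_k^{(m_i)},k\in I_i\}$ are independent.
\end{itemize}
\end{Definition}

The proof in \cite{bhs} applies the coupling inequality of Sakhanenko
\cite{sakhanenko} twice, once to long blocks and once to short blocks.
That inequality extends the Koml\'os--Major--Tusn\'ady theorem to
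nonidentically distributed summands, and it is the deep part of the
argument. Berkes, Liu and Wu \cite{blw} later obtained the rate
$o(n^{1/p})$ with a single Wiener process for functions of an i.i.d.\
sequence. They too use a theorem of Sakhanenko, and they condition on the
underlying i.i.d.\ variables, which Definition~\ref{d} does not provide.

The aim of this paper is to show that the Skorokhod embedding is enough for
\eqref{eq:split}. The idea is easiest to describe in the i.i.d.\ case.
Instead of replacing $T_n$ by $n$, we replace it by a clock $U_n$ whose
$j$th step is $(1+\eps_j)^2$ if the clock is behind $T$ and $(1-\eps_j)^2$
if it is ahead. Here $\eps_j$ is deterministic and tends to $0$ slowly.
Such a clock stays within roughly $n^{2/p}$ of $T_n$, so $B(U_n)$ is within
roughly $n^{1/p}$ of $S_n$. On the other hand,
\[
B(U_j)-B(U_{j-1})=Z_j+\eps_j(\pm Z_j),
\]
where $Z_j$ is standard normal and the sign is fixed before $Z_j$ is
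observed. Thus each of $\{Z_j\}$ and $\{\pm Z_j\}$ is an i.i.d.\ standard
normal sequence, and summing over $j$ produces the two Wiener processes.

Section~\ref{se:main} states the theorems and relates the method to earlier
work. Section~\ref{se:proofs} contains the proofs.

\section{Main theorems}\label{se:main}

From now on $S_n=Y_1+\dots+Y_n$, and stationarity is meant in the strict
sense. We write $u_n\ll v_n$ for $u_n=O(v_n)$. The relation $u_n\sim cv_n$
means $u_n/v_n\to c$, also when $c=0$. Apart from their last sentences, the
two results below are Theorems 1 and 2 of \cite{bhs}.

\begin{Theorem}\label{th:poly}
Let $p>2$ and $\eta>0$ satisfy $(1+\eta)/p<1/2$. Suppose that
$\{Y_k,k\in\mathbb Z\}$ is stationary, centered and weakly $\cM$-dependent
in $L^p$ with $\delta(m)\ll m^{-A}$, where
\begin{equation}\label{eq:A}
A>\max\Bigl\{1,\ \frac{p-2}{2\eta}\Bigl(1-\frac{1+\eta}{p}\Bigr)\Bigr\}.
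\end{equation}
Then $\sigma^2=\sum_{k\in\mathbb Z}EY_0Y_k$ converges absolutely, and an
enlargement of the probability space carries standard Wiener processes
$W_1,W_2$ for which \eqref{eq:split} holds. The sequences $s_n,t_n$ are
deterministic and nondecreasing, with $s_n^2\sim\sigma^2n$ and
$t_n^2\sim cn^\gamma$ for some $c>0$ and $0<\gamma<1$. In fact, one can
take $t_n^2=n^\gamma$ for any $\gamma<1$ close enough to $1$, together with
$s_n^2=\sigma^2n$ if $\sigma>0$ and $s_n=t_n$ if $\sigma=0$.
\end{Theorem}

The last sentence answers the question, raised after Theorem 1 of
\cite{bhs}, whether $s_n^2=\sigma^2n$ is possible. We do not try to
optimize $\gamma$.

\begin{Theorem}\label{th:exp}
Let $p>2$. Suppose that $\{Y_k,k\in\mathbb Z\}$ is stationary, centered and
weakly $\cM$-dependent in $L^p$ with $\delta(m)\ll e^{-\varrho m}$ for some
$\varrho>0$. Then the series for $\sigma^2$ converges absolutely, and an
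enlargement of the probability space carries standard Wiener processes
$W_1,W_2$ with
\[
S_n=W_1(s_n^2)+W_2(t_n^2)+O(n^{1/p}\log^2n)\qquad\text{a.s.}
\]
The sequences $s_n,t_n$ are deterministic and nondecreasing, with
$s_n^2\sim\sigma^2n$, $t_n^2\sim\sigma^2n/\log n$ and
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}(s_{n+1}^2-s_n^2)
=\limsup_{n\to\infty}(t_{n+1}^2-t_n^2)=\sigma^2.
\end{equation}
If $\sigma>0$, one can take $s_n^2=\sigma^2n$.
\end{Theorem}

Beyond basic facts on martingales and the Wiener process, the proof uses
two textbook results: Rosenthal's inequality and the Skorokhod embedding.
It does not use Sakhanenko's inequality. The moment bound of \cite{bhs} is
proved there by a double induction, extended separately to noninteger $p$,
and then combined with a maximal theorem of M\'oricz. Here these steps are
replaced by one recursion.

Several ingredients are borrowed. Replacing $Y_k$ by $Y_k^{(m)}$ with
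growing $m$ is the first step in \cite{bhs}, and $m$ is held fixed on
geometrically growing intervals in \cite{blw}. The martingale approximation
is Gordin's \cite{gordin}; for its use with blocks and the Skorokhod
embedding see Philipp and Stout \cite{ps}. The closest precedent for our
splitting is the observation that a Brownian integral with a bounded
predictable integrand is a sum of two dependent Gaussian variables. See
Song \cite[proof of Lemma~2.4]{song}, who refers to related arguments of
Pisier \cite{pisier} and Eldan \cite{eldan}. We bound the lag of the clock
by the last-crossing argument familiar from queueing theory
\cite{lindley}. What is new, as far as we know, is the use of a two-speed
clock to follow the Skorokhod times.

\section{Proof of the main theorems}\label{se:proofs}

Centering the variables $Y_k^{(m)}$ preserves (B) and at most doubles
$\delta(m)$. We therefore assume throughout that $EY_k^{(m)}=0$.

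\subsection{A moment inequality}

We use the inequality of Rosenthal \cite{rosenthal}, combined with Doob's
inequality: for independent centered $V_1,\dots,V_m$ and $p\ge2$,
\begin{equation}\label{eq:ros}
\Bigl\|\max_{k\le m}\Bigl|\sum_{i\le k}V_i\Bigr|\Bigr\|_p
\le C_p\Bigl(\sum_{i\le m}\|V_i\|_2^2\Bigr)^{1/2}
+C_p\Bigl(\sum_{i\le m}\|V_i\|_p^p\Bigr)^{1/p}.
\end{equation}

\begin{Proposition}\label{pr:mom}
Let $\{Y_k\}$ be stationary, centered and weakly $\cM$-dependent in $L^p$,
where $p>2$ and $\delta(m)\ll m^{-A}$ with $A>1$. Fix $\kappa\in(0,1/2]$
with $2\kappa<A-1$. Then the series for $\sigma^2$ converges absolutely,
and
\[
\|S_n\|_2=\sqrt n\,\bigl(\sigma+O(n^{-\kappa})\bigr),\qquad
\mu_n:=\Bigl\|\max_{k\le n}|S_k|\Bigr\|_p\ll\sqrt n .
\]
\end{Proposition}

\begin{proof}
For $h\ge2$ the variables $Y_0^{(h-1)}$ and $Y_h^{(h-1)}$ are independent
and centered, so $|EY_0Y_h|\ll\delta(h-1)\ll h^{-A}$. This gives absolute
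convergence. Since $\min(h,n)\le h^{2\kappa}n^{1-2\kappa}$, it also gives
\[
|ES_n^2-\sigma^2n|\le2\sum_{h\ge1}\min(h,n)\,|EY_0Y_h|\ll n^{1-2\kappa},
\]
and the estimate for $\|S_n\|_2$ follows.

Now let $m=\lceil\sqrt n\,\rceil$ and
$V_i=\sum_{(i-1)m<j\le im}Y_j^{(m)}$ for $1\le i\le m$. Since
$m\delta(m)\ll1$, we have $\|V_i\|_2\ll\sqrt m$ and
$\|V_i\|_p\le\mu_m+O(1)$. The largest fluctuation of $S$ within the $m$
blocks has $L^p$ norm at most $m^{1/p}\mu_m$. By (B), we may apply
\eqref{eq:ros} to the odd and the even blocks separately. Hence
\[
\mu_n\le\Bigl\|\max_{k\le m}\Bigl|\sum_{i\le k}V_i\Bigr|\Bigr\|_p
+m^2\delta(m)+m^{1/p}\mu_m\le C(m+m^{1/p}\mu_m).
\]
For $\nu_n=\mu_n/\sqrt n$ this yields $\nu_n\le2C(1+m^{1/p-1/2}\nu_m)$.
For large $n$ we thus have $m<n$ and $\nu_n\le2C+\nu_m/2$, so $\nu_n$ is
bounded by induction.
\end{proof}

\subsection{A clock with two speeds}

The next proposition is the main point of the paper. For a Wiener process
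$B$, we denote by $\{\cB_t\}$ its completed natural filtration. All
stopping times refer to this filtration.

\begin{Proposition}\label{pr:clock}
Let $B$ be a Wiener process and let $0=T_0\le T_1\le\dots\le T_n$ be finite
stopping times. Let $a_j,\eps_j>0$ and $H\ge\max_{j\le n}(a_j+\eps_j)^2$ be
constants, and let $\Omega_0$ be the event that
\begin{equation}\label{eq:corridor}
\sum_{h=i+1}^j(a_h-\eps_h)^2-H\le T_j-T_i\le\sum_{h=i+1}^j(a_h+\eps_h)^2+H
\qquad(0\le i<j\le n).
\end{equation}
Then an enlargement of the probability space carries two vectors
$(Z_j)_{j\le n}$ and $(Z_j')_{j\le n}$, each with i.i.d.\ standard normal
coordinates, such that
\[
P\Bigl(\max_{j\le n}\Bigl|B(T_j)-\sum_{h\le j}(a_hZ_h+\eps_hZ_h')\Bigr|
>\sqrt{8H\log n}\Bigr)\le P(\Omega_0^c)+\frac2n .
\]
\end{Proposition}

\begin{proof}
Put $U_0=0$ and define recursively
\[
\chi_j=\begin{cases}+1&\text{if }U_{j-1}\le T_{j-1},\\
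-1&\text{if }U_{j-1}>T_{j-1},\end{cases}
\qquad U_j=U_{j-1}+(a_j+\chi_j\eps_j)^2 .
\]
By induction, $\chi_j$ is $\cB_{U_{j-1}}$-measurable and $U_j$ is a
stopping time. Set
\[
Z_j=\frac{B(U_j)-B(U_{j-1})}{a_j+\chi_j\eps_j},\qquad Z_j'=\chi_jZ_j .
\]
If the denominator vanishes, so does the numerator, and we then take for
$Z_j$ a new independent standard normal variable. By the strong Markov
property, $Z_j$ is standard normal conditionally on
$\chi_1,\dots,\chi_j,Z_1,\dots,Z_{j-1}$. By symmetry, so is $Z_j'$. Hence
both vectors have the required law, and
\[
B(U_j)=\sum_{h\le j}(a_hZ_h+\eps_hZ_h').
\]

We claim that $|U_j-T_j|\le2H$ on $\Omega_0$. If $U_j>T_j$, let $i<j$ be
the last index with $U_i\le T_i$. Then $\chi_h=-1$ for $i+2\le h\le j$, and
step $i+1$ has length at most $H$. So by \eqref{eq:corridor},
\[
U_j-T_j\le(U_j-U_i)-(T_j-T_i)
\le H+\sum_{h=i+1}^j(a_h-\eps_h)^2-(T_j-T_i)\le2H .
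\]
If $U_j<T_j$, let $i<j$ be the last index with $U_i\ge T_i$. Then
$\chi_h=+1$ for $i+2\le h\le j$, and
\[
T_j-U_j\le(T_j-T_i)-(U_j-U_i)
\le(T_j-T_i)-\sum_{h=i+1}^j(a_h+\eps_h)^2+H\le2H .
\]

Finally, apply the strong Markov property at $U_j\wedge T_j$. For
$y=\sqrt{8H\log n}$ it gives
\[
P\bigl(\Omega_0\cap\{|B(T_j)-B(U_j)|>y\}\bigr)
\le P\Bigl(\sup_{t\le2H}|B(t)|>y\Bigr)\le2e^{-y^2/(4H)}=2n^{-2}.
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{th:poly} and \ref{th:exp}}

We recall the martingale form of the Skorokhod embedding; see Strassen
\cite[Theorem~4.3]{strassen} or Hall and Heyde \cite[Appendix~I]{hh}.

\begin{Lemma}\label{le:sk}
Let $D_1,\dots,D_K$ be martingale differences in $L^p$, $p\ge2$, with
$ED_1=0$. They can be redefined together with a Wiener process $B$ and
stopping times $0=T_0\le\dots\le T_K$ so that $D_1+\dots+D_k=B(T_k)$ and
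the following holds. With $\tau_k=T_k-T_{k-1}$ and $\cG_k=\cB_{T_k}$, the
conditional law of $D_k$ given $\cG_{k-1}$ depends only on
$D_1,\dots,D_{k-1}$, and
\[
E(\tau_k\mid\cG_{k-1})=E(D_k^2\mid\cG_{k-1}),\qquad
E(\tau_k^{p/2}\mid\cG_{k-1})\le C_pE(|D_k|^p\mid\cG_{k-1}).
\]
\end{Lemma}

This version is obtained by embedding the successive conditional laws of
the $D_k$ with the stopping rule of Dubins \cite{dubins}. The two moment
relations follow from Wald's identity and the inequalities of
Burkholder--Davis--Gundy and Doob.

\begin{proof}[Proof of Theorem \ref{th:poly}]
We work on each interval $(n,2n]$ separately, where $n$ runs through the
large powers of $2$. We need a dependence range $m$, a block length $\ell$
and an error level $x$, all depending on $n$. Put $r=(1+\eta)/p$ and
$q=\min(p/2,2)$, and fix $\kappa$ as in Proposition~\ref{pr:mom}. By
\eqref{eq:A} there are $\theta,\alpha$ with
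\[
\frac{1-r}{A}<\theta<\alpha<\min\Bigl\{1-r,\ \frac{2\eta}{p-2}\Bigr\}.
\]
Since $r<1/2$, we have $2\eta/(p-2)<2r$, and so $\alpha<2r$. Let
$m=\lceil n^\theta\rceil$, let $\ell$ be the largest power of $2$ not
exceeding $n^\alpha$, and let $x=n^r/\log n$. Define $\eps_j>0$ by
$\eps_j^2=j^\gamma-(j-1)^\gamma$. This sequence decreases to $0$, and
$\eps_j^2\ge\gamma j^{\gamma-1}$. If $\gamma<1$ is close enough to $1$,
then
\begin{gather}
\ell\,\delta(m)\ll1,\label{eq:P1}\\
\sum_{n=2,4,8,\dots}\pi_n<\infty,\quad\text{where }
\pi_n=x^{-p}\bigl\{(n\delta(m))^p+n\ell^{p/2-1}\bigr\},\label{eq:P2}\\
\ell^{-\kappa}+(m/\ell)^{1/2}+(\ell/x^2)^{(q-1)/2}=o(\eps_{2n}).
\label{eq:P3}
\end{gather}
Indeed, \eqref{eq:P1} holds because $\alpha<A\theta$. Relation
\eqref{eq:P2} holds because $1-A\theta<r$ and $1+\alpha(p/2-1)<pr$. The
left side of \eqref{eq:P3} is bounded by a negative power of $n$ that does
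not depend on $\gamma$.

Put $a_j=\sigma$ if $\sigma>0$, and $a_j=\eps_j$ if $\sigma=0$. Let
$d=\eps_{2n}\max(\sigma,\eps_{2n})$. For large $n$,
\begin{equation}\label{eq:speeds}
(a_j-\eps_j)^2\le\max(\sigma^2-d,0),\qquad
(a_j+\eps_j)^2\ge\sigma^2+d\qquad(n<j\le2n).
\end{equation}
Below, all bounds written with $\ll$, $O$ and $o$ are nonrandom and uniform
in the block index $k$.

\medskip\noindent
\textit{Step 1: a martingale.}
Let $K=n/\ell$. Put $X_j=Y_{n+j}^{(m)}$ for $m<j\le n$, and $X_j=0$ for all
other $j$. The initial gap will make different dyadic intervals
independent. Define
\[
\xi_k=\sum_{j=1}^{\ell}X_{(k-1)\ell+j},\qquad
\zeta_k=\sum_{j=1}^{m}X_{(k-1)\ell+j},
\]
and let $\cF_k$ be generated by $\{X_j,j\le k\ell\}$. By (B),
$\{X_j,j>k\ell+m\}$ is independent of $\cF_k$. As $m\le\ell$, it follows
that $\xi_k-\zeta_k$ is independent of $\cF_{k-1}$, and that $\xi_k$ and
$\zeta_k$ are independent of $\cF_{k-2}$. Set
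\[
R_k=E(\xi_{k+1}\mid\cF_k)=E(\zeta_{k+1}\mid\cF_k),\qquad
D_k=\xi_k+R_k-R_{k-1}.
\]
Then $E(D_k\mid\cF_{k-1})=E(\xi_{k+1}\mid\cF_{k-1})=0$ and $R_0=0$. Hence
\[
M_k=D_1+\dots+D_k=\xi_1+\dots+\xi_k+R_k\qquad(0\le k\le K)
\]
is a martingale.

Let $v\in\{2,p\}$. By Proposition~\ref{pr:mom} and \eqref{eq:P1}, both
$\|\zeta_k\|_p$ and $\bigl|\|\xi_k\|_v-\|S_\ell\|_v\bigr|$ are at most
$\mu_m+\ell\delta(m)\ll\sqrt m$ for $1\le k\le K$; also $\zeta_{K+1}=0$.
Given $\cF_{k-2}$, the conditional $L^v$ norm of $\xi_k$ equals
$\|\xi_k\|_v$. By Jensen's inequality and independence, those of $R_{k-1}$
and $R_k$ are at most $\|\zeta_k\|_v$ and $\|\zeta_{k+1}\|_v$. Therefore
\[
E(|D_k|^v\mid\cF_{k-2})^{1/v}=\|S_\ell\|_v+O(\sqrt m).
\]
With Proposition~\ref{pr:mom} and \eqref{eq:P3} this gives
\begin{equation}\label{eq:D}
E(|D_k|^p\mid\cF_{k-2})\ll\ell^{p/2},\qquad
E(D_k^2\mid\cF_{k-2})=\ell\bigl(\sigma+o(\eps_{2n})\bigr)^2
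=\ell\bigl(\sigma^2+o(d)\bigr).
\end{equation}

The error $\Delta_n=\max_{j\le n}|S_{n+j}-S_n-M_{\lfloor j/\ell\rfloor}|$
satisfies
\[
\Delta_n\le\sum_{j=n+1}^{2n}|Y_j-Y_j^{(m)}|
+2\max_{0\le k<K}\max_{j\le\ell}|S_{n+k\ell+j}-S_{n+k\ell}|
+\max_{k\le K}|R_k| ,
\]
where the middle term covers the initial gap and the last, incomplete
block. Thus $\|\Delta_n\|_p\ll n\delta(m)+K^{1/p}\sqrt\ell$, and
\begin{equation}\label{eq:Delta}
P(\Delta_n>x)\ll\pi_n .
\end{equation}

\medskip\noindent
\textit{Step 2: the Skorokhod times.}
Embed $D_1,\dots,D_K$ by Lemma~\ref{le:sk}, and put $\cG_{-1}=\cG_0$. The
bounds \eqref{eq:D} are nonrandom, so they remain valid when we condition
only on $D_1,\dots,D_{k-2}$. By the statement on conditional laws in
Lemma~\ref{le:sk}, they then hold given $\cG_{k-2}$. Consequently
\begin{equation}\label{eq:tau}
E(\tau_k^{p/2}\mid\cG_{k-2})\ll\ell^{p/2},\qquad
E(\tau_k\mid\cG_{k-2})=\ell\bigl(\sigma^2+o(d)\bigr).
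\end{equation}
In particular, $P(\max_k\tau_k>x^2)\ll K\ell^{p/2}x^{-p}\le\pi_n$.

For $y\ge0$ and either sign,
\[
e^{\pm(y\wedge1)}\le1\pm y+y^q .
\]
For $y\le1$ this follows from $e^u\le1+u+u^2$, $|u|\le1$; for $y>1$ it is
immediate. Take $y=\tau_k/x^2$ and write $\bar\tau_k=\tau_k\wedge x^2$. By
\eqref{eq:tau}, Jensen's inequality and \eqref{eq:P3},
\[
E\bigl((\tau_k/x^2)^q\mid\cG_{k-2}\bigr)\ll(\ell/x^2)^q=o(d\ell/x^2).
\]
So for large $n$,
\[
E(e^{\pm\bar\tau_k/x^2}\mid\cG_{k-2})
\le1+(\pm\sigma^2+d)\ell/x^2\le e^{(\pm\sigma^2+d)\ell/x^2}.
\]
Fix the sign and put $L_k=x^{-2}\{\pm(\bar\tau_k-\sigma^2\ell)-d\ell\}$.
This variable is $\cG_k$-measurable and satisfies
$E(e^{L_k}\mid\cG_{k-2})\le1$. By successive conditioning,
$E\exp(\sum L_h)\le1$ for any sum over indices of one parity. The
Cauchy--Schwarz inequality then gives
$E\exp(\frac12\sum_{i<h\le k}L_h)\le1$, whence
\[
P\Bigl(\sum_{i<h\le k}L_h>6\log n\Bigr)\le n^{-3}.
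\]
There are at most $2n^2$ choices of $i$, $k$ and the sign. Hence, outside
an event of probability $O(\pi_n+1/n)$,
\begin{equation}\label{eq:T}
|T_k-T_i-\sigma^2\ell(k-i)|\le d\ell(k-i)+6x^2\log n
\qquad(0\le i\le k\le K).
\end{equation}

\medskip\noindent
\textit{Step 3: splitting.}
Put $T_j^*=T_{\lfloor j/\ell\rfloor}$ for $0\le j\le n$, and
$H=7x^2\log n$. Since $\ell=o(x^2)$, relation \eqref{eq:T} implies for
large $n$ that
\[
|T_j^*-T_i^*-\sigma^2(j-i)|\le d(j-i)+H\qquad(0\le i<j\le n).
\]
Together with \eqref{eq:speeds} and $T_j^*\ge T_i^*$, this gives
\eqref{eq:corridor} for the times $T_j^*$ and the constants
$a_{n+j},\eps_{n+j}$. Also, $B(T_j^*)=M_{\lfloor j/\ell\rfloor}$.
Proposition~\ref{pr:clock} therefore provides standard normal vectors
$\mathbf Z_n=(Z_h)_{n<h\le2n}$ and $\mathbf Z_n'=(Z_h')_{n<h\le2n}$ with
\begin{equation}\label{eq:stage}
P\Bigl(\max_{j\le n}\Bigl|M_{\lfloor j/\ell\rfloor}
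-\sum_{h=n+1}^{n+j}(a_hZ_h+\eps_hZ_h')\Bigr|>8x\log n\Bigr)
\ll\pi_n+\frac1n .
\end{equation}

\medskip\noindent
\textit{Step 4: joining the intervals.}
On the original space, $\mathbf D_n=(D_1,\dots,D_K)$ is a function of
$\{Y_j^{(m)},n+m<j\le2n\}$. Since $m$ is nondecreasing in $n$, condition
(B) shows that the vectors $\mathbf D_n$ are independent. Enlarge this
space by drawing, independently for each $n$, a pair
$(\mathbf Z_n,\mathbf Z_n')$ from its conditional law given $\mathbf D_n$
in Step~3. The triples $(\mathbf D_n,\mathbf Z_n,\mathbf Z_n')$ are then
independent and satisfy \eqref{eq:stage}. For the finitely many indices $h$
not yet covered, let $Z_h,Z_h'$ be new independent standard normal
variables.

Each of $\{Z_h,h\ge1\}$ and $\{Z_h',h\ge1\}$ is now an i.i.d.\ standard
normal sequence. Put $s_N^2=\sum_{h\le N}a_h^2$ and
$t_N^2=\sum_{h\le N}\eps_h^2$; these are the sequences named in the
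theorem. Interpolating with independent Brownian bridges, we obtain Wiener
processes $W_1,W_2$ such that
\[
W_1(s_N^2)=\sum_{h\le N}a_hZ_h,\qquad W_2(t_N^2)=\sum_{h\le N}\eps_hZ_h' .
\]
Let $Q_N=S_N-W_1(s_N^2)-W_2(t_N^2)$. By \eqref{eq:P2}, \eqref{eq:Delta},
\eqref{eq:stage} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:final}
\max_{n<N\le2n}|Q_N-Q_n|\le9x\log n
\end{equation}
for all large powers $n$ of $2$. Since $x\log n=n^r$, summing over the
dyadic intervals gives $Q_N=O(N^r)$ a.s. This is \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Only the parameters change. Proposition~\ref{pr:mom} now holds with
$\kappa=1/2$. Let $m=\lceil\varrho^{-1}\log n\rceil$, let $\ell$ be the
largest power of $2$ not exceeding $(\log n)^{2+1/p}$, and let
$x=n^{1/p}\log n$. Put
\[
\eps_j^2=\frac{\sigma^2}{\log(j+1)}\quad\text{if }\sigma>0,\qquad
\eps_j^2=(\log(j+1))^{-1-1/(2p)}\quad\text{if }\sigma=0.
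\]
Then $n\delta(m)\ll1$, which gives \eqref{eq:P1}. Next,
$\pi_n\ll(\log n)^{-3/2}$, which is summable over the powers of $2$ and
gives \eqref{eq:P2}. The left side of \eqref{eq:P3} is
$O((\log n)^{-1/2-1/(2p)})$, so \eqref{eq:P3} holds too. Steps 1--4 thus
apply without change. Now $x\log n=n^{1/p}\log^2n$, and \eqref{eq:final}
gives the asserted error term. The sequences $s_n^2$ and $t_n^2$ have the
required asymptotics.

It remains to arrange \eqref{eq:limsup}. It already holds if $\sigma=0$.
If $\sigma>0$, it holds for $s_n^2=\sigma^2n$, and we replace $t_n^2$ by
$\sigma^2\lfloor t_n^2/\sigma^2\rfloor$. The new increments are eventually
$0$ or $\sigma^2$, and they equal $\sigma^2$ infinitely often. The
replacement changes $W_2(t_n^2)$ by a centered normal variable of variance
at most $\sigma^2$. By the Borel--Cantelli lemma this change is
$O(\sqrt{\log n})$ a.s., so the error term is unaffected.
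\end{proof}

The same rounding yields \eqref{eq:limsup} in Theorem~\ref{th:poly}, with
$t_n^2\sim n^\gamma$. Hence our construction also satisfies Assumption~1 of
\cite{bhs}, which is the form of the approximation used there for
increments and change-point tests.

\end{document}
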